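# Gravitational mass generation to all orders: the consistent couplings of massive vectors and gravitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Noether procedure is solved to all orders for any number of massless spin-2 fields mixed quadratically with massive vectors in four dimensions. No bound on the number of derivatives, no parity symmetry and no ansatz for the gauge transformations is assumed. Up to field redefinitions, every solution is a sum of decoupled generally covariant theories, each with one graviton, and of a sector with undeformed gauge symmetry. The independent couplings are identified. In particular, the tensor-vector model recently built by Marzo through quartic order is resummed and found to be Einstein–Proca theory.

## I. Introduction

Building gravity from a free spin-2 field tests whether geometry is an assumption or a consequence of gauge consistency. The test is usually run with a bounded number of derivatives, or for the first few orders in the fields. Either restriction leaves room for theories that the calculation cannot see.

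Marzo [1] recently proposed to look for such theories by mixing the graviton with a vector in the quadratic action. The trace of the graviton then provides a gauge-invariant mass for the vector. Within a two-derivative ansatz he found an interaction that is consistent through quartic order. He left open its covariant completion, its relation to general relativity (GR), and whether the mixing permits interactions among several gravitons.

The closest general results concern unmixed fields. Wald [2] found the alternative between general covariance and undeformed gauge symmetry, under restrictions on the gauge transformations. Boulanger, Damour, Gualtieri and Henneaux [3] excluded cross-interactions among gravitons with at most two derivatives, also in the presence of a scalar. Without the derivative bound, their theorem determines the gauge algebra to first order. Other matter fields were treated in [4], again under derivative restrictions. Studies of independent higher vertices of massless fields indicate that these do not deform the gauge transformations [5]. The local BRST cohomology of theories that are already covariant was computed in [6]. S-matrix arguments give universality [7] and exclude anomalous gravitational dipoles [8].

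Here we remove both restrictions and classify the full nonlinear actions. This answers the three questions above. To our knowledge, the classification is new even in the absence of vectors.

Several tools are borrowed. We use the antifield form of the Noether procedure [9,10] and Brandt's generalized connections [11]. We control higher vertices by commutative algebra on complex momentum space, which Nützi and Reiterer used to characterize tree amplitudes [12]. Our treatment of the quartic obstruction adapts an argument of Coleman and Mandula [13].

## II. The Noether procedure for mixed fields

We use signature $(+,-,-,-)$ and write $H=H^a{}_a$. Consider finitely many symmetric tensors $H^A_{ab}$ and vectors $V^I_a$, with

$$
\delta^{(0)}H^A_{ab}=\partial_a\xi^A_b+\partial_b\xi^A_a,\qquad 
\delta^{(0)}V^I_a=\mu^I_A\,\partial_a(\partial\cdot\xi^A). \tag{1}
$$

The real mixing matrix $\mu$ is arbitrary. The combinations

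$$
W^I_a=V^I_a-\tfrac12\mu^I_A\,\partial_aH^A \tag{2}
$$

are invariant. The free Lagrangian is

$$
\mathcal L^{(0)}=\sum_A\mathcal L_{\rm FP}(H^A)+\sum_I\Big(-\tfrac14F^I_{ab}F^{Iab}+\tfrac12M_I^2\,W^I_aW^{Ia}\Big), \tag{3}
$$

where $F^I=dW^I=dV^I$, $M_I>0$, and

$$
\mathcal L_{\rm FP}=\tfrac14\partial_cH_{ab}\partial^cH^{ab}-\tfrac12\partial_aH^{ab}\partial^cH_{cb}+\tfrac12\partial_aH^{ab}\partial_bH-\tfrac14\partial_aH\partial^aH .
$$

For one field of each type and $\mu=1/M$, this is Eq. (21) of [1]. The map (2) is local and has a local inverse, so we may use $(H,W)$ as variables.

Introduce ghosts $C^A_a$ and antifields. The Noether identities are then equivalent to the master equation $(S,S)=0$ [9]. A *consistent deformation* is a formal solution $S=S_2+S_3+\cdots$ in which $S_2$ encodes (1) and (3). Each $S_k$ is the integral of a real polynomial of ghost number zero and degree $k$ in the fields, ghosts, antifields and their derivatives. It has no explicit dependence on $x$ and is invariant under proper orthochronous Lorentz transformations. The number of derivatives is finite for each $k$ and otherwise unrestricted.

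With $s=(S_2,\cdot\,)$, the equations to solve are

$$
2\,sS_k+\sum_{\substack{i+j=k+2\\ i,j\ge3}}(S_i,S_j)=0 . \tag{4}
$$

Two solutions are *equivalent* if they are related by a canonical transformation with generator $K=K_3+K_4+\cdots$, of ghost number $-1$ and subject to the same conditions. This includes all local nonlinear redefinitions of fields and gauge parameters. A generator $K_k$ leaves lower degrees unchanged and shifts $S_k$ by an $s$-exact term.

## III. Resumming the tensor-vector model

We first treat the model of [1]. Define

$$
G_{ab}=\eta_{ab}+gH_{ab},\qquad \Gamma_a=\partial_a\ln\sqrt{-G},\qquad \widehat W_a=V_a-\frac{\Gamma_a}{gM}. \tag{5}
$$

The transformations found there through $O(g^2)$ are

$$
\delta H_{ab}=\partial_a\xi_b+\partial_b\xi_a+g\,\pounds_\xi H_{ab},\qquad 
\delta V_a=M^{-1}\partial_a(\partial\cdot\xi)+g\,\pounds_\xi V_a , \tag{6}
$$

where $\pounds$ is the Lie derivative. They give $\delta G=g\pounds_\xi G$ and $\delta\Gamma_a=g\pounds_\xi\Gamma_a+g\,\partial_a(\partial\cdot\xi)$. Hence $\delta\widehat W=g\pounds_\xi\widehat W$, and (6) is an exact symmetry of

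$$
\mathcal L=\sqrt{-G}\,\Big[-\frac{R(G)}{g^2}-\tfrac14G^{ac}G^{bd}F_{ab}F_{cd}+\tfrac12M^2G^{ab}\widehat W_a\widehat W_b\Big]. \tag{7}
$$

This is Einstein–Proca theory, and its quadratic part is (3). The cubic part of its mass term is

$$
\begin{aligned}
&gM^2\big[\tfrac14HV^2-\tfrac12H^{ab}V_aV_b\big]
+gM\,V^a\big[\tfrac12H_a{}^b\partial_bH+\tfrac12H^{bc}\partial_aH_{bc}-\tfrac14H\partial_aH\big]\\
&+g\big[\tfrac1{16}H\,\partial_aH\partial^aH-\tfrac18H^{ab}\partial_aH\partial_bH-\tfrac14H^{bc}\partial_aH_{bc}\,\partial^aH\big].
\end{aligned}\tag{8}
$$

After integration by parts, the first line reproduces the $M$-dependent cubic terms of [1]. The second line explains why its pure-graviton vertices differ from those of GR.

In fact all cubic and quartic vertices must agree. Give weight one to $V$ and to $\partial$. The ansatz of [1] contains the expansion of (7). Its terms have weight at most four, and those of weight four contain at least two $V$'s.

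Let $\Delta$ be the difference of two solutions in this ansatz with transformations (6), at the first order where they differ. Then $\int\Delta$ is $\delta^{(0)}$-invariant. Its Euler–Lagrange derivatives are therefore polynomials in $W$, the linearized curvature and their derivatives. By weight, the $W$-dependent part of $\Delta$ is, up to a divergence, a combination of

$$
W^2\,\partial\cdot W,\qquad W^2R,\qquad W^aW^bR_{ab},\qquad (W^2)^2 .
$$

Every nonzero combination has a weight-four term linear in $V$, because $\partial_aH$, $\partial_a\partial_bH$ and $R_{ab}$ are algebraically independent. So this part is absent. The remainder depends only on $H$ and has at most two derivatives. Its Euler–Lagrange derivative is at least quadratic in the curvature and must vanish. Thus (7) completes the solution of [1] to all orders.

## IV. The general solution

Let $\mathcal M$ be the space of gauge-invariant linear local expressions modulo the free field equations. It is spanned by the linearized Weyl tensors, the $W^I$, and their derivatives. An *invariant vertex* is a Lorentz scalar in $\mathrm{Sym}^k\mathcal M$ with $k\ge3$. Its *amplitude* is its multilinear value on complex plane-wave solutions whose momenta are nonzero and sum to zero.

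Choose real numbers $g_A$. Each graviton with $g_A\neq0$ defines a *gravitating sector*. The remaining gravitons belong to a single *flat sector*, which may also contain no graviton. Assign each vector to exactly one sector.

For a gravitating sector, set $G^A=\eta+g_AH^A$ and

$$
\mathcal L_A=\sqrt{-G^A}\,\Big[-\frac{R(G^A)}{g_A^2}+\sum_{I\in A}\Big(-\tfrac14(F^I)^2+\tfrac12M_I^2(W^I)^2\Big)+U_A\Big], \tag{9}
$$

with indices contracted by $G^A$. Its gauge transformations are the diffeomorphisms generated by $g_A\xi^A$, acting on this sector only. For the flat sector, keep the free gauge transformations and set

$$
\mathcal L_\flat=\mathcal L^{(0)}_\flat+U_\flat . \tag{10}
$$

To specify the $U$'s, fix in each sector invariant vertices whose amplitudes form a basis of the amplitudes of all its invariant vertices. Then $U_\flat$ is a linear combination of the chosen vertices, with finitely many terms at each degree. Each $U_A$ is such a combination of fixed covariantizations of them. We call $\mathcal L_\flat+\sum_A\mathcal L_A$ a *normal form*. Every normal form is manifestly consistent.

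**Theorem.** *After an orthogonal rotation among fields of equal spin and mass, every consistent deformation of (3) is equivalent to a normal form. Two normal forms are equivalent only if they have the same $g_A$, the same assignment of vectors, and the same coefficients in the $U$'s.*

## V. Bootstrapping all interactions

The proof uses the following lemma, established in Appendix A. Let $\mathcal H^\ell_r$ be the cohomology of $d$ on $\ell$-forms with coefficients in $\mathrm{Sym}^r\mathcal M$.

**Lemma.**

(a) *$\mathcal H^\ell_r=0$ for $r\ge1$ and $\ell\le\min(r,3)$.*

(b) *The linearized curvature two-forms $\mathcal R^A_{ab}$ form a basis of $\mathcal H^2_1$.*

(c) *A closed three-form with $r=2$ is exact if its charge density vanishes on all pairs of plane waves with opposite real momenta.*

(d) *A four-form with $r\ge3$ is exact if and only if its amplitude vanishes. For fixed field content, it suffices that the amplitude vanish wherever the total momentum of a given nonempty proper subset of the legs is nonzero.*

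### A. Independent vertices

By the algebraic Poincaré lemma, the $s$-cohomology of local functionals at ghost number $0$ or $-1$ is the cohomology of $D=s+d$ on local forms of total degree $4$ or $3$, respectively [10]. Total degree means form degree plus ghost number.

Setting the antifields to zero and imposing the free equations preserves the $s$-cohomology of local forms [10]. This cohomology is freely generated by $dx^a$, $\mathcal M$, $C^A_a$ and $\partial_{[a}C^A_{b]}$, since all other ghost derivatives are variations of derivatives of $H$ [3, Sec. 3]. For each graviton define

$$
e_a=C_a+\tfrac12dx^bH_{ab},\qquad \omega_{ab}=\partial_{[a}C_{b]}+dx^c\,\partial_{[a}H_{b]c}.
$$

Direct calculation gives

$$
De_a=dx^b\omega_{ba},\qquad D\omega_{ab}=dx^ddx^c\,\partial_d\partial_{[a}H_{b]c}\equiv\mathcal R_{ab},\qquad D|_{\mathcal M}=d. \tag{11}
$$

The algebra generated by $dx$, $e$, $\omega$ and $\mathcal M$ is thus a subcomplex. Filtering by form degree shows that it carries the full $D$-cohomology. By complete reducibility, we may restrict to Lorentz invariants throughout.

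Write $D=d+D_e+D_\omega$, where the three terms act only on $\mathcal M$, $e$ and $\omega$, respectively. A monomial with $\ell$ factors $dx$, $q$ factors $e$ or $\omega$, and $r$ factors from $\mathcal M$ has total degree $\ell+q$ and polynomial degree $k=q+r$.

Order monomials first by $q$ and then by the number of $e$'s. Both $D_e$ and $D_\omega$ lower this order. The leading coefficients of a cocycle are therefore $d$-closed, and if they are $d$-exact they can be removed by subtracting a coboundary.

**Proposition 1.** *For $k\ge4$, every cocycle of ghost number zero is an invariant vertex up to an exact term. For $k\ge3$, every cocycle of ghost number $-1$ is exact.*

*Proof.* In both cases $\ell\le r$. By (a), the leading term can be removed unless $\ell=4$ or $\ell=r=0$. The first case is an invariant vertex.

In the second case the cocycle is $f(e,\omega)+\Omega'+\cdots$, where $\Omega'$ has $\ell=r=1$. Closure requires

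$$
D_ef=0,\qquad D_\omega f+(d+D_e)\Omega'=0 .
$$

The term $D_\omega f$ contains only undifferentiated Weyl tensors. Hence the terms of $\Omega'$ with the most derivatives of the Weyl tensors are $d$-closed, and (a) removes them. Repeating this removes all Weyl terms from $\Omega'$, so that $D_\omega f=0$.

The $\mathcal R^A_{ab}$ are linearly independent, so $f$ does not depend on $\omega$. Then $D_ef=dx^b\omega^A_{ba}\,\partial f/\partial e^A_a=0$ forces $f=0$. ∎

### B. Cubics

A cubic cocycle determines a vertex, a transformation $\delta^{(1)}$, and a field-independent bracket $\{\xi,\eta\}$ of gauge parameters.

Let all $\xi^A$ be Killing vectors of Minkowski space. Then $\delta^{(0)}_\xi=0$, so $\delta^{(1)}_\xi$ is a linear symmetry of the free action. Closure at lowest order shows that it preserves pure-gauge fields and that the bracket preserves Killing parameters. As a differential operator with polynomial coefficients, it also preserves supports in momentum space.

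It therefore induces an operator $\rho(\xi)$ on one-particle wave packets. By these we mean positive-frequency solutions modulo gauge, with smooth profiles compactly supported away from $p=0$. A symmetry of the action preserves the symplectic form, so $\rho(\xi)$ is anti-Hermitian for the positive one-particle inner product. Its Noether charge is the associated quadratic form. An exact cocycle has $\rho=0$, and its bracket vanishes on Killing parameters.

The pure-graviton part of a cocycle splits according to the number $n$ of derivatives in the vertex. The corresponding $\delta^{(1)}$ and bracket have $n-1$ derivatives. Polarizing the Einstein–Hilbert cocycle gives, for every real symmetric tensor $c_{ABC}$, a cocycle $S_3[c]$ with $n=2$ and

$$
\delta^{(1)}_\xi H^C=c_{ABC}\,\pounds_{\xi^A}H^B,\qquad \{\xi,\eta\}^C=c_{ABC}\,[\xi^A,\eta^B]. \tag{12}
$$

**Proposition 2.** *The two-derivative pure-graviton part of a cubic cocycle equals some $S_3[c]$ up to an exact term. A cubic cocycle with $\rho=0$ is an invariant vertex up to an exact term.*

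The first statement is essentially that of [3]. We rederive it, allowing parity-odd terms, on the way to the second.

*Proof.* By (b), a nonremovable leading term with $q\ge2$ involves only gravitons. There is no Lorentz-invariant tensor of odd rank. This leaves

$$
dx\,eee\quad(n=0),\qquad dx\,e\omega\omega,\ \ \mathcal R\,ee\quad(n=2),\qquad \mathcal R\,\omega\omega\quad(n=4).
$$

We complexify and treat the three cases in turn.

*Case $n=0$.* The cocycle is $dx^af_a(e)$. For each $A$, closure says that $X_a{}^c=\partial f_a/\partial e^A_c$ obeys $X_{[a}{}^c\omega_{b]c}=0$ for every antisymmetric $\omega$. Since $\mathfrak{gl}(4)$ acts faithfully on two-forms, $X=0$ and $f=0$.

*Case $n=2$.* Derivative counting and Lorentz invariance allow only the two listed structures. We remove $\mathcal R\,ee$ by subtracting a term $D(\omega ee)$. In spinor notation the remainder is

$$
dx^{\alpha\dot\alpha}e_A^{\beta\dot\beta}\Big(u^{ABC}\epsilon_{\dot\alpha\dot\beta}\,\omega_{B\alpha\gamma}\omega_C{}^\gamma{}_\beta+\tilde u^{ABC}\epsilon_{\alpha\beta}\,\bar\omega_{B\dot\alpha\dot\gamma}\bar\omega_C{}^{\dot\gamma}{}_{\dot\beta}+y^{ABC}\omega_{B\alpha\beta}\bar\omega_{C\dot\alpha\dot\beta}\Big). \tag{13}
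$$

It must be annihilated by $D_\omega$ and $D_e$ separately. In terms of the totally symmetric Weyl spinor $\Psi$,

$$
dx^{\alpha\dot\alpha}\,\mathcal R_{\beta\gamma}\propto\Psi^\alpha{}_{\beta\gamma\delta}\;{\star dx}^{\delta\dot\alpha},\qquad\text{so}\qquad dx^{\alpha\dot\alpha}\,\mathcal R_{\alpha\gamma}=0 .
$$

Thus $D_\omega$ annihilates the $y$ term. It maps the $u$ term to a nonzero multiple of

$$
u^{ABC}\,{\star dx}^{\delta\dot\alpha}\,e_A{}^\beta{}_{\dot\alpha}\,\omega_B^{\alpha\gamma}\,\Psi_{C\alpha\beta\gamma\delta}.
$$

Hence $u=0$, and likewise $\tilde u=0$.

The $\omega\omega\bar\omega$ part of $D_e$ applied to (13) is now proportional to

$$
y^{ABC}\,\big(\omega_A^{\alpha\beta}\omega_{B\alpha\beta}\big)\,dx^{\gamma\dot\alpha}dx_\gamma{}^{\dot\beta}\,\bar\omega_{C\dot\alpha\dot\beta}.
$$

The $\omega$'s anticommute, so $y$ must be symmetric in $AB$. The $\omega\bar\omega\bar\omega$ part gives symmetry in $AC$. The number of classes is therefore at most the number of symmetric three-tensors. The $S_3[c]$ are independent, because $\rho$ determines $c$, so they exhaust the classes.

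*Case $n=4$.* After removing exact leading terms, the cocycle is

$$
z^{ABC}\,\mathrm{tr}(\mathcal R_A\omega_B\omega_C)+(\text{dotted analogue})+J^a_A\,e^A_a .
$$

The trace is over undotted indices, and $z$ is symmetric in $BC$. The three-forms $J^a_A$ are bilinear in undifferentiated Weyl spinors.

The terms linear in $e$ in the closure condition give $dJ^a_A=0$. To form a rank-two tensor, the two Weyl spinors must have equal chirality and at least three contracted indices. So $J^a_A$ vanishes at opposite momenta and is exact by (c). It contains no derivatives of $\Psi$ or $\bar\Psi$, so it is zero.

Closure now reads $z^{ABC}\,\mathrm{tr}([\mathcal R_A,\mathcal R_B]\,\omega_C)=0$. The commutators are proportional to $\Psi_{A(\alpha}{}^{\gamma\delta\epsilon}\Psi_{|B|\beta)\gamma\delta\epsilon}\,d^4x$ and are independent for $A<B$. Hence $z$ is totally symmetric, and the term equals $\tfrac13D\big[z^{ABC}\mathrm{tr}(\omega_A\omega_B\omega_C)\big]$. The dotted term is treated identically.

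Every cubic class is thus the sum of some $S_3[c]$ and a class of the form

$$
\Omega=J^a_A\,e^A_a+J^{ab}_A\,\omega^A_{ab}+Y\,d^4x, \tag{14}
$$

where $Y$ is an invariant vertex and the $J$'s are three-forms with $r=2$. Since each Weyl tensor carries two derivatives, (14) has no pure-graviton part with $n=2$. This proves the first statement.

Suppose now that $\rho=0$. For constant $\xi$, parts with different $n$ act on gravitons with different degrees of homogeneity in $p$. They cannot cancel, so $c=0$.

Evaluate the four-form component of the cocycle condition at zero antifields and Killing ghosts. It states that the three-form component, which on shell is $J^a_A\xi^A_a+J^{ab}_A\partial_a\xi^A_b$ up to an exact form, is the Noether current of $\delta^{(1)}_\xi$. All its charges vanish because $\rho=0$.

For constant $\xi$, (c) then shows that $J^a_A$ is exact, and we remove it. The new leading coefficient $J^{ab}_A$ is closed and has zero charge, so it is removed in the same way. Only $Y$ remains. ∎

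### C. The quartic obstruction

**Proposition 3.** *If (4) can be solved at $k=4$, then, after an orthogonal rotation among fields of equal spin and mass, $\rho$ is that of a normal form.*

*Proof.* Take the closure relation at first order in the fields and evaluate it on Killing parameters. The terms containing $\delta^{(2)}$ drop out because $\delta^{(0)}_\xi=\delta^{(0)}_\eta=0$. The other new terms are pure gauge or vanish on shell. This leaves the familiar condition [14]

$$
[\rho(\xi),\rho(\eta)]=\rho(\{\xi,\eta\}). \tag{15}
$$

Write $\rho_A(\xi)$ when only the $A$-th parameter is nonzero. Let $\pounds_\xi$ denote the ordinary Poincaré action on all fields. Poincaré invariance gives

$$
[\pounds_\xi,\rho_A(\eta)]=\rho_A([\xi,\eta]). \tag{16}
$$

The bracket has no derivative-free part, since there is no invariant tensor of rank three. If $\xi$ is Killing and $\eta$ is constant, only its one-derivative part contributes. Proposition 2 then gives

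$$
[\rho_A(\xi),\rho_B(\eta)]=c_{ABC}\,\rho_C([\xi,\eta])\qquad(\eta\ \text{constant}). \tag{17}
$$

*Translations.* For constant $\eta$, the operator $\rho_A(\eta)$ is multiplication by $i\eta^aT_{Aa}(p)$. The $T_{Aa}(p)$ are finite Hermitian matrices, and they commute by (17).

At fixed $A$ and $p$, their joint eigenvalues form a finite set of covectors. The connected little group permutes this set, so it fixes each element. For both massive and massless momenta, the only fixed covectors are the multiples of $p_a$. Hence

$$
\rho_A(\eta)=t_A\,\pounds_\eta ,
$$

with commuting, Hermitian, Poincaré-invariant operators $t_A$. By Schur's lemma these are constant flavour matrices for each mass and each graviton helicity.

On gravitons this action is homogeneous of degree one in $p$. It therefore comes from $n=2$, and $(t_A)_{BC}=c_{ABC}$. On vectors, the identity $\delta^{(1)}_\eta W=t_A\,\eta\cdot\partial W$ is polynomial in $p$ and so extends to negative frequencies. Since $\delta^{(1)}$ is real, so is $t_A$.

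An orthogonal rotation now diagonalizes all the $t_A$. As in [3], total symmetry of $c$ then gives

$$
c_{ABC}=g_A\,\delta_{AB}\,\delta_{AC}\qquad(\text{no sum}).
$$

*Universality.* For a Lorentz generator $\xi$, put $\Sigma_A(\xi)=\rho_A(\xi)-t_A\pounds_\xi$. By (16) this commutes with translations, so it is multiplication by an anti-Hermitian matrix function of $p$. Equation (17) becomes

$$
\big(t_At_B-c_{ABC}\,t_C\big)\pounds_{[\xi,\eta]}+[\Sigma_A(\xi),t_B]\,\pounds_\eta=0 .
$$

With respect to the joint eigenspaces of the $t$'s, the first term is block diagonal and the second has no diagonal blocks. Both must vanish:

$$
t_At_B=\delta_{AB}\,g_A\,t_A\quad(\text{no sum}),\qquad[\Sigma_A,t_B]=0. \tag{18}
$$

For each field, either all $t_A$ vanish, or exactly one is nonzero and equals $g_A$. This assigns the fields to sectors.

*Lorentz transformations.* It remains to show that $\Sigma_A=0$. Restrict to one joint eigenspace of the $t$'s. By (15) and (16), the operators $\rho_A(\xi)$ and $\pounds_\xi$ span a finite-dimensional real Lie algebra. Its multiplication operators form a subalgebra $\mathfrak b$, spanned by the translations and the $\Sigma_A(\xi)$.

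Evaluation at sufficiently many momenta embeds $\mathfrak b$ in a finite sum of unitary algebras. Hence $[\mathfrak b,\mathfrak b]$ is compact semisimple. The Lorentz algebra acts on it by derivations, which are inner. The action is trivial, because $\mathfrak{so}(1,3)$ is simple and noncompact. But $\mathfrak b$ contains only vector and adjoint representations and has no singlet. Therefore $[\mathfrak b,\mathfrak b]=0$.

The matrices $\Sigma_A$ thus commute. Their joint eigenvalues at $p$ are two-forms fixed by the little group. Neither $SO(3)$ nor $ISO(2)$ fixes a nonzero two-form, so $\Sigma_A=0$. We conclude that $\rho_A(\xi)=t_A\pounds_\xi$ for all Killing vectors, as in a normal form. ∎

### D. From quartics to all orders

We now prove the theorem. Start with the normal form $\bar S$ given by Proposition 3, with all $U$'s zero. Suppose that $S$ agrees with a normal form $\bar S$ below degree $k$.

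By (4), $S_k-\bar S_k$ is a cocycle. For $k=3$ it has $\rho=0$, and Proposition 2 applies. For $k\ge4$, Proposition 1 applies. After a canonical transformation, we therefore have $S_k-\bar S_k=\int Y$ with $Y$ an invariant vertex.

Subtract the two master equations at degree $k+1$. Since $Y$ contains no antifields, the result for every $k\ge3$ is

$$
s\,(S_{k+1}-\bar S_{k+1})+\Big(\bar S_3,\int Y\Big)=0. \tag{19}
$$

Set the antifields to zero and take only the ghost $C^A$ to be nonzero and constant. Evaluate the integrand on plane-wave solutions with zero total momentum. Total derivatives vanish. So does the first term, which consists of a $\delta^{(0)}$ variation and of terms proportional to the free equations. The second term translates the fields of sector $A$ only. The amplitude $\mathcal Y$ of $Y$ therefore obeys

$$
g_A\Big(\sum_{i\in A}p_i\Big)\,\mathcal Y(p_1,\dots,p_k)=0. \tag{20}
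$$

Any part of $Y$ that joins different sectors has some, but not all, of its legs in a gravitating sector. By (20) and (d), that part is exact, and another canonical transformation removes it.

Each remaining part belongs to one sector. By (d), it equals a combination of the chosen basis vertices up to an exact term, which we also remove. Adding these combinations to the $U$'s gives a normal form that agrees with $S$ through degree $k$. Each step leaves lower degrees unchanged, so the process converges as a formal series. This proves the first assertion.

For uniqueness, let $\bar S$ and $\bar S'$ be equivalent normal forms. They have the same $\rho$, and hence the same $g_A$ and assignment. Suppose that their coefficients first differ at degree $k$, and let $K_j$ be the lowest term of the generator relating them.

If $j<k$, then $sK_j=0$, and Proposition 1 gives $K_j=sB$. The generator $(\bar S,B)$ leaves $\bar S$ fixed and has lowest term $K_j$. Composing with its inverse flow raises $j$. We may thus assume $j\ge k$, in which case $\bar S'_k-\bar S_k$ is exact. Its amplitude vanishes, contradicting the independence of the basis amplitudes. ∎

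## VI. Comments and conclusion

We close with the consequences of the theorem and its limits.

- **The model of [1] exists to all orders.** It is Einstein–Proca theory in the variables (5), and its spin-2 state is the ordinary graviton. Since (7) is quadratic in $\widehat W$, integrating out the vector at tree level gives exactly GR.

- **The mixing has no invariant effect.** The matrix $\mu$ does not appear in the normal form and does not determine which graviton a vector couples to. The shift (2) uses a field already present in the theory, so it is a field redefinition rather than a Stückelberg substitution.

- **There is no Yang–Mills-like theory of gravitons in this class.** A graviton with $g_A\neq0$ cannot interact with another graviton, directly or through massive vectors, at any order and with any number of derivatives. Gravitons can interact with one another only in the flat sector, where the gauge symmetry stays abelian.

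- **The freedom beyond the ansatz of [1] is exactly the series $U$.** For one gravitating tensor-vector pair, it includes $(W^2)^2$ and the Weyl tensor contracted with $F_{ab}F_{cd}$.

- **The quartic condition is essential.** The vertex $\partial_aH_{bc}\,(W^a\partial^cW^b-W^b\partial^cW^a)$ solves the cubic identity, because the current in parentheses is conserved on shell. It has $\Sigma\neq0$ and is excluded by Proposition 3, in agreement with the amplitude arguments of [8].

- **The result is classical and perturbative around four-dimensional Minkowski space.** Consistency means gauge consistency, so causality or a nonperturbative count of modes may restrict $U$ further. We have not treated the other branch proposed in [1], in which the vector shifts by an undifferentiated gauge parameter.

## Appendix A: On-shell forms

We prove the Lemma over $\mathbb C$. Derivatives act as momenta, so $\mathcal M$ is a module over $\mathbb C[p]$. It is a direct sum of one module for each vector and two for each graviton.

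**One-particle modules.** A Proca module is locally free of rank three on the smooth quadric $p^2=M_I^2$. Its projective dimension over $\mathbb C[p]$ is locally at most one.

A graviton module has the five generators $\Psi_{\alpha\beta\gamma\delta}$ and the eight relations $\partial^{\alpha\dot\alpha}\Psi_{\alpha\beta\gamma\delta}=0$, or their conjugates. The totally symmetrized derivatives of $\Psi$ form a basis [15]. With $p_{\alpha\dot\alpha}=\lambda_\alpha\tilde\lambda_{\dot\alpha}$, the module is the summand of $\mathbb C[\lambda,\tilde\lambda]$ with $\deg\lambda-\deg\tilde\lambda=4$.

Away from $p=0$ it is a line bundle on the smooth part of the cone, so its projective dimension there is at most one. The elements $\lambda_1\tilde\lambda_{\dot1}$ and $\lambda_2\tilde\lambda_{\dot2}$ form a regular sequence on it. At the origin its depth is therefore at least two, and its projective dimension at most two.

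**Proof of (b).** We have $\mathcal H^2_1=\mathrm{Tor}_2^{\mathbb C[p]}(\mathbb C,\mathcal M)$. Proca modules do not contribute, since their support misses the origin. A graviton module has Hilbert series

$$
\sum_{j\ge0}(j+5)(j+1)\,t^j=\frac{5-8t+3t^2}{(1-t)^4}.
$$

Its minimal resolution has length at most two, with five generators and eight linear relations. So $\mathrm{Tor}_2$ has dimension three. The three forms $\mathcal R_{\alpha\beta}$ are closed. No nonzero combination is exact, since they contain no derivative of $\Psi$. They are therefore a basis.

**Depth estimate.** The space $\mathrm{Sym}^r\mathcal M$ is a direct summand of $\mathcal M^{\otimes r}$, compatibly with $d$. It suffices to consider a product $\mathcal N$ of $r$ one-particle modules over $\mathbb C[p_1,\dots,p_r]$. The complex of forms is the Koszul complex of the total momentum $P=\sum_ip_i$.

We use two standard facts [16, Prop. 1.2.10 and Thms. 1.3.3, 1.6.16, 1.6.17].

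1. At a prime $\mathfrak p$ in the support, $\operatorname{depth}\mathcal N_{\mathfrak p}=\operatorname{ht}\mathfrak p-\operatorname{pd}\mathcal N_{\mathfrak p}$.
2. Suppose that this depth is at least $j$ at all such primes containing $P$. Then the Koszul cohomology vanishes below degree $j$. Every associated prime of the cohomology in degree $j$ contains $P$ and has depth exactly $j$.

Recall also that an element of a module is zero if it vanishes in the localization at every associated prime.

Let $\mathfrak p$ contain $P$ and lie in the support, and let $Z$ be its variety. Suppose that $z$ momenta vanish identically on $Z$, and put $m=r-z$. Tensoring the local resolutions gives $\operatorname{pd}\mathcal N_{\mathfrak p}\le m+2z$. Since $\operatorname{ht}\mathfrak p=4r-\dim Z$,

$$
\operatorname{depth}\mathcal N_{\mathfrak p}\ge3m+2z-\dim Z .
$$

Momentum conservation excludes $m=1$. For $m\ge2$, consider $m$ nonzero on-shell momenta with zero sum. The tangent space to the $i$-th shell is $p_i^\perp$, so the sum map is a submersion unless all momenta are parallel. The parallel configurations have dimension at most $3+(m-2)$. Hence

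$$
\dim Z\le\max(3m-4,\;m+1), \tag{A1}
$$

and

$$
\operatorname{depth}\mathcal N_{\mathfrak p}\ge
\begin{cases}
2z, & m=0,\\
2z+3, & m=2,\\
2z+4, & m\ge3.
\end{cases}\tag{A2}
$$

**Proof of (a).** By (A2), the depth is at least $2$ for $r=1$, at least $3$ for $r=2$, and at least $4$ for $r\ge3$. Fact 2 gives the claim.

**Proof of (c).** For $r=2$, depth three occurs only at the generic point of the irreducible locus $p_2=-p_1$ on a common shell. There $\mathcal N$ is locally free on the product of the shells, and the three spatial components of $P$ are coordinates transverse to the locus. The time component is a combination of them.

The localized cohomology in degree three is thus the fibre of $\mathcal N$. A class is represented in it by its $dx^1dx^2dx^3$ coefficient restricted to the locus, which is the charge density. Real momenta are Zariski dense in the locus, so the hypothesis makes the class vanish at its only possible associated prime.

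**Proof of (d).** An exact form has zero amplitude by momentum conservation. Conversely, let $r\ge3$. By the estimates above, an associated prime of the top cohomology $\mathcal N/P\mathcal N$ has $z=0$ and $\dim Z=3r-4$.

Since $3r-4>r+1$, the generic configuration in $Z$ is not parallel. Near it, $\mathcal N/P\mathcal N$ is a vector bundle on a smooth variety, and the value of a section is its amplitude. A class whose amplitude vanishes on a dense subset of each such $Z$ is therefore zero.

Finally, suppose that the momenta of a nonempty proper subset of $j$ legs sum to zero. This is impossible for $j=1$ or $j=r-1$. Otherwise (A1) bounds the dimension of such configurations by $(3j-3)+(3(r-j)-3)=3r-6$. Their complement is dense in every such $Z$, which proves the last assertion. ∎
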